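# Differentiable compactifications of symmetric spaces of noncompact type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kloeckner proved that every analytic compactification of a rank one symmetric space is a "stretch" of the projective one, and that the same holds for smooth compactifications of the quaternionic and octonionic hyperbolic spaces. We extend this to all symmetric spaces of noncompact type, allowing corners, and determine exactly in which regularity it holds. Every $C^r$ compactification is a stretch of the wonderful compactification if and only if $r\in\{\infty,\omega\}$ or the space has no Hermitian factor of tube type. This settles the open smooth cases $\mathbb{CH}^m$ and $\mathbb{RH}^2$. We also classify the analytic compactifications in every rank by marked fans.

## 1. Introduction

Let $X=G/K$ be a symmetric space of noncompact type and rank $\ell$, where $G$ is the identity component of the isometry group. Let $r\in\{1,2,\dots,\infty,\omega\}$ and $\mathbb R_+=[0,\infty)$.

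A **$C^r$ compactification** of $X$ is a compact $C^r$ manifold with corners $M$, with a $C^r$ action $G\times M\to M$ and an equivariant $C^r$ identification of $\operatorname{Int}M$ with $X$. Manifolds with boundary are a special case. Two compactifications are **equivalent** if the identity of $X$ extends to a $C^r$ diffeomorphism between them. This is the same as $C^r$ conjugacy of the actions, because distinct points of $X$ have distinct stabilizers.

### Previous results

In rank one, Kloeckner showed that every $C^r$ compactification with boundary is a stretch of the projective one in the following cases:

- $X=\mathbb{RH}^n$ with $r=\omega$, or with $r=\infty$ and $n\ge3$ [K1]. The analytic case $n=2$ rests on work of Schneider and Stowe [Sc, St2].
- Any $X$ of rank one with $r=\omega$, and $X=\mathbb{HH}^m$ or $\mathbb{OH}^2$ with $r=\infty$ [K2].

The paper [K2] leaves open the smooth cases $\mathbb{CH}^m$ and $\mathbb{RH}^2$, and suggests that the result may hold in finite regularity.

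In higher rank, Kloeckner proved that the visual compactification has no invariant $C^1$ structure, and asked about the Satake and Furstenberg compactifications [K3]. Analytic compactifications with corners exist by Oshima [O] and De Concini–Procesi [DP]; see [BJ]. *Algebraic* embeddings are classified by coloured fans [LV, KK]. Albin, Dimakis, Melrose and Vogan [ADMV] study smooth compactifications of the group itself, and conjecture uniqueness under additional axioms. I know of no earlier classification of smooth or analytic compactifications of $X$ in higher rank.

### Notation and stretches

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at the base point $o$, with involution $\theta$ and Killing form $B$. Fix a maximal abelian $\mathfrak a\subset\mathfrak p$ and simple restricted roots $\alpha_1,\dots,\alpha_\ell$. Let $A=\exp\mathfrak a$, let $N,N^-$ be the positive and negative unipotent groups, and put $Z=Z_K(A)$ and $Q=ZAN$. We identify $A$ with $(0,\infty)^\ell$ by $a\mapsto(a^{-2\alpha_i})_i$, so that $A$ acts on $\mathbb R^\ell$ by multiplication.

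Send each point of $X$ to the Lie algebra of its stabilizer, and let $\overline X$ be the closure of $X$ in the Grassmannian of $\mathfrak g$. This is the maximal Satake–Furstenberg compactification with its "wonderful" analytic structure. It is covered by the translates of a chart $U\cong N^-\times\mathbb R_+^\ell$, in which $(n,a)$ is the point $na\cdot o$ (Lemma 2.1).

**Definition.** A **$C^r$ stretching datum** is a $C^r$ manifold with corners $Y$ with a $C^r$ action of $A$, together with a proper equivariant $C^r$ map $f:Y\to\mathbb R_+^\ell$ that restricts to a diffeomorphism $\operatorname{Int}Y\to(0,\infty)^\ell$. An isomorphism of data is a $C^r$ diffeomorphism commuting with the maps $f$.

A compactification $M$ is the **stretch** of $\overline X$ by $(Y,f)$ if the identity of $X$ extends to a continuous map $\pi:M\to\overline X$, and $(n,y)\mapsto nf(y)\cdot o$ extends to a $C^r$ diffeomorphism $N^-\times Y\to\pi^{-1}(U)$.

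Thus $\pi$ reads $(n,y)\mapsto(n,f(y))$. In rank one this is Kloeckner's definition of a stretching map.

### New results

**Theorem A.** *The following are equivalent.*

1. *Every $C^r$ compactification of $X$ is a stretch of $\overline X$.*
2. *Either $r\in\{\infty,\omega\}$, or no irreducible factor of $X$ is Hermitian of tube type.*

*When they hold, equivalence classes of $C^r$ compactifications correspond bijectively to isomorphism classes of $C^r$ stretching data. Moreover, for all $X$ and $r$, a $C^r$ compactification to which every isometry of $X$ extends as a $C^r$ diffeomorphism is a stretch.*

Nothing is assumed about the topology of $M$ or the orbits in $\partial M$.

**Corollary B.** *Let $X$ have rank one. Every $C^r$ compactification of $X$ is a stretch of the projective one, except when $X=\mathbb{RH}^2$ and $r$ is finite. For $\mathbb{RH}^2$ there is a counterexample for each finite $r$.*

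A **marked fan** is a finite fan of simplicial cones with union $\mathbb R_+^\ell$, together with a nonzero integer vector, not necessarily primitive, on each ray.

**Theorem C.** *Equivalence classes of analytic compactifications of $X$ correspond bijectively to marked fans. Those equivariantly homeomorphic to $\overline X$ are the stretches by $f(y)=(y_1^{p_1},\dots,y_\ell^{p_\ell})$, where the $p_i$ are positive integers.*

**Corollary D.** *$X$ has an analytic compactification without corners if and only if $\ell=1$. In every rank, $X$ has a $C^\infty$ compactification without corners that is equivariantly homeomorphic to $\overline X$.*

When condition 2 fails, we construct compactifications that are not stretches, but we do not classify them.

Section 2 reduces Theorem A to showing that the identity of $X$ extends to a $C^r$ map $\pi:M\to\overline X$. Section 3 constructs $\pi$ as a continuous map. Section 4 proves its regularity using the symmetries in $Z$. These miss one direction for each tube factor, which Section 5 handles by a dynamical argument. Section 6 gives the counterexamples, and Section 7 proves the remaining statements.

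## 2. The model and its stretches

The first lemma is classical [O, DP, BJ]. We include a proof because the exact analytic structure matters.

For a positive root $\alpha=\sum n_i\alpha_i$ and $t\in\mathbb R^\ell$, put $t^\alpha=\prod t_i^{n_i}$ and
$$\mathfrak k_t=\mathfrak z\oplus\bigoplus_{\alpha>0}\{F+t^\alpha\theta F:F\in\mathfrak g_\alpha\}.$$
Then $\operatorname{Ad}(a)\mathfrak k_t=\mathfrak k_{a\cdot t}$ and $\mathfrak k_{(1,\dots,1)}=\mathfrak k$. Write $\xi_0=\mathfrak k_0=\mathfrak z\oplus\mathfrak n$. The kernel of $B|_{\xi_0}$ is $\mathfrak n$, so the stabilizer of $\xi_0$ is $Q$.

**Lemma 2.1.** *The set $\overline X$ is an analytic submanifold with corners of the Grassmannian. The map $\iota(n,t)=\operatorname{Ad}(n)\mathfrak k_t$ is an analytic diffeomorphism from $N^-\times\mathbb R_+^\ell$ onto an open set $U\subset\overline X$. The $G$-translates of any neighbourhood of $\xi_0$ cover $\overline X$.*

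*Write $(\nu,t)=\iota^{-1}$. There is an analytic $A$-valued function $b$ on $\{(g,\xi):\xi\in U,\ g\xi\in U\}$ such that*
$$t(g\xi)=b(g,\xi)\cdot t(\xi).\tag{1}$$

*Proof.* Let $\Omega\cong\operatorname{Hom}(\mathfrak k_0,\mathfrak a\oplus\mathfrak n^-)$ be the cell of subspaces complementary to $\mathfrak a\oplus\mathfrak n^-$. The map $\iota:N^-\times\mathbb R^\ell\to\Omega$ is analytic and $A$-equivariant.

Suppose that $d\iota_{(1,0)}(W,\tau)=0$. Then $[W,F]+\tau_i\theta F\in\mathfrak k_0$ for $F\in\mathfrak g_{\alpha_i}$. Pairing with $F$ under $B$ gives $\tau_i=0$. So $W\in\mathfrak n^-$ normalizes $\mathfrak k_0$, and $W=0$. Thus $\iota$ is an immersion at $(1,0)$.

For $H$ in the open positive chamber, the flow $\exp(sH)$ contracts $\mathfrak n^-\times\mathbb R^\ell$ linearly to the origin. By equivariance, $\iota$ is an injective immersion everywhere. Its image lies in the linear subspace of $\Omega$ contracted by the flow. A sphere around the origin has compact image avoiding $\xi_0$, and flowing it backwards shows that $\iota$ is proper.

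The Iwasawa decomposition gives $X=\iota(N^-\times A)$. Hence $\overline X\cap\Omega=\iota(N^-\times\mathbb R_+^\ell)$. The Cartan decomposition gives $\overline X=K\cdot\{\mathfrak k_t:t\in[0,1]^\ell\}$. Together with the contraction, this proves the first three assertions.

The kernel of $B|_{\mathfrak k_t}$ is the nilradical of the standard parabolic subalgebra indexed by $\{i:t_i\ne0\}$. Distinct standard parabolic subalgebras are not conjugate, so $t_i(g\xi)=0$ if and only if $t_i(\xi)=0$. Since $g$ is a diffeomorphism, $t_i(g\xi)/t_i(\xi)$ extends to a positive analytic function. This gives (1). ∎

**Proposition 2.2.** *(a) Every datum defines a stretch, unique up to equivalence, and the stretch determines the datum up to isomorphism.*

*(b) A $C^r$ compactification $M$ is a stretch if and only if the identity of $X$ extends to a $C^r$ map $\pi:M\to\overline X$.*

*Proof.* (a) By (1), the partial action of $g\in G$ on $U$ lifts to $N^-\times Y$ as
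$$(n,y)\longmapsto\bigl(\nu(g\xi),\ b(g,\xi)\cdot y\bigr),\qquad \xi=\iota(n,f(y)).\tag{2}$$
This is $C^r$ in $(g,n,y)$. On the dense interior it is the action of $G$ on $X$, so these maps compose correctly.

Take a copy of $N^-\times Y$ over each translate $gU$, and glue the copies by (2). We get a $C^r$ manifold with corners, with a $C^r$ action and a map $\pi$ to $\overline X$. Over each $gU$ this map is $\mathrm{id}\times f$. Hence the manifold is Hausdorff and $\pi$ is proper, so the manifold is compact.

For two stretches by the same datum, the identity of $X$ extends to a diffeomorphism over $U$, hence over each $gU$. These extensions agree by density. Finally, $Y$ is recovered as $\pi^{-1}(\iota(\{1\}\times\mathbb R_+^\ell))$, and $f$ as $t\circ\pi$.

(b) For a stretch, $\pi$ is $C^r$ by definition. Conversely, suppose that $\pi$ is $C^r$. It is equivariant by density. The map $\nu\pi:\pi^{-1}(U)\to N^-$ is $N^-$-equivariant, so it is a submersion on every stratum. Its fibre $Y$ over $1$ is therefore an $A$-invariant $C^r$ manifold with corners, with interior $A\cdot o$. The map $f=t\pi|_Y$ is proper because $M$ is compact. The action map $N^-\times Y\to\pi^{-1}(U)$ has the $C^r$ inverse $x\mapsto(\nu\pi(x),\nu\pi(x)^{-1}x)$. ∎

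## 3. The continuous map to the model

In this section $M$ is any $C^1$ compactification. For $W\in\mathfrak g$, let $W_M$ be the corresponding continuous vector field. The stabilizer of $x$ has Lie algebra $\mathfrak g_x=\{W:W_M(x)=0\}$.

The next lemma is a version of Stowe's theorem on stationary sets [St1] for manifolds with corners. The rescaling argument goes back to Thurston [T].

**Lemma 3.1.** *If a connected semisimple subgroup $L\subset G$ fixes a point $x\in M$, then it fixes a point of $X$.*

*Proof.* Take a chart centred at $x$, with values in the cone $C=V_0\times\mathbb R_+^d\subset V=T_xM$. Let $\rho$ be the isotropy representation of $L$. It preserves $C$, and $L$ is connected, so it acts on $V/V_0$ by diagonal matrices. Since $L$ is semisimple, it acts trivially there.

Write $V=V^L\oplus V_1$, where $V_1$ is the sum of the nontrivial irreducible summands. Then $V_1\subset V_0$, and $V^L$ contains an interior vector $w$ of $C$.

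Choose $g_1,\dots,g_m\in L$ such that $v\mapsto(\rho(g_j)v-v)_j$ is injective on $V_1$. Let $\Pi:V^m\to V_1$ be a linear left inverse, and put
$$\Psi(y)=\Pi\bigl((g_jy-y)_j\bigr).$$
Then $\Psi(0)=0$ and $d\Psi_0|_{V_1}=\mathrm{id}$. By the implicit function theorem, $\Psi$ has zeros $sw+v(s)\to0$ with $s>0$ and $v(s)\in V_1$. These are interior points. Choose a sequence $y_n\to0$ of them.

Suppose that no $y_n$ is fixed by $L$. Then the linear map $e_n:\mathfrak l\to V$, $e_n(W)=W_M(y_n)$, has norm $\delta_n>0$. After passing to a subsequence, $e_n/\delta_n\to e\neq0$.

Put $c_n(g)=(gy_n-y_n)/\delta_n$. This is defined on any given compact subset of $L$ once $n$ is large. We have $c_n(1)=0$, and
$$\frac{d}{ds}\Big|_{0}c_n(g\exp sW)=dg_{y_n}\bigl(e_n(W)/\delta_n\bigr)\longrightarrow\rho(g)e(W)$$
locally uniformly in $g$. So $c_n$ converges to a $C^1$ map $c:L\to V$ with these limiting derivatives. Differentiating in $g'$ shows that $c(gg')=c(g)+\rho(g)c(g')$.

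By Whitehead's lemma, $c(g)=\rho(g)v-v$ for some $v\in V_1$. But
$$v=\Pi\bigl((c(g_j))_j\bigr)=\lim\Psi(y_n)/\delta_n=0.$$
Thus $c=0$ and $e=0$, a contradiction. ∎

**Proposition 3.2.** *For every $C^1$ compactification $M$, the identity of $X$ extends to a continuous equivariant map $\pi:M\to\overline X$.*

*Proof.* Fix $x\in M$ and a Levi decomposition $\mathfrak g_x=\mathfrak s\ltimes\mathfrak r$. By Lemma 3.1, $\mathfrak s$ is conjugate into $\mathfrak k$. Let $\mathfrak d_x$ be the set of $W\in\mathfrak g_x$ such that $\operatorname{ad}W$ has purely imaginary spectrum on $\mathfrak g_{\mathbb C}$.

On each composition factor of the $\mathfrak g_x$-module $\mathfrak g_{\mathbb C}$, the radical $\mathfrak r$ acts by a scalar character $\chi$. Elements of $\mathfrak s$ have imaginary spectrum. Hence
$$\mathfrak d_x=\mathfrak s\oplus\bigcap_\chi\ker(\operatorname{Re}\chi)$$
is a linear subspace. It meets $\mathfrak p$ trivially, so $\dim\mathfrak d_x\le\dim\mathfrak k$.

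Suppose that $x_n\in X$ converges to $x$ in $M$ and to $\xi$ in $\overline X$. Elements of $\xi$ are limits of elements of $\mathfrak g_{x_n}$, so $\xi\subset\mathfrak d_x$. Since $\dim\xi=\dim\mathfrak k$, we get $\xi=\mathfrak d_x$. The closure of the diagonal of $X$ in $M\times\overline X$ is therefore the graph of a map. This map is continuous because $\overline X$ is compact, and equivariant by density. ∎

From now on, put $M_0=\pi^{-1}(U)$. The map $\nu\pi:M_0\to N^-$ is continuous and equivariant, so $N^-$ acts freely and properly on $M_0$.

## 4. Regularity from symmetry

Let $M$ be a $C^r$ compactification with $1\le r\le\infty$. Call an analytic function $\varphi$ on a neighbourhood $O$ of $\xi_0$ **good** if $\varphi\circ\pi$ is $C^r$ on $\pi^{-1}(O)$. Let
$$\mathcal D\subset T_{\xi_0}\overline X=\mathfrak n^-\oplus\mathbb R^\ell$$
be the common kernel of the differentials of all good functions. It is $Q$-invariant.

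**Lemma 4.1.** *Either $\pi$ is $C^r$, or $\mathcal D$ contains a nonzero vector of $\mathfrak g_{-\beta}$ for some simple root $\beta$.*

*Proof.* If $\mathcal D=0$, then good functions provide analytic coordinates near $\xi_0$. So $\pi$ is $C^r$ over a neighbourhood of $\xi_0$, and hence everywhere by equivariance.

Otherwise, take a vector $(W,\tau)\in\mathcal D$ of maximal $A$-weight. It is killed by $\mathfrak n$. For $F\in\mathfrak g_{\alpha_i}$, the vector field of $F+t_i\theta F$ vanishes at $\mathfrak k_t$. Differentiating in $t$ shows that the isotropy action is
$$F\cdot(W,\tau)=\bigl([F,W]_{\mathfrak n^-}-\tau_i\theta F,\ 0\bigr).$$
Pairing with $F$ under $B$ gives $\tau_i=0$. Thus $[F,W]\in\mathfrak q$, and so $B(W,[F,\mathfrak n])=0$.

The simple root spaces generate $\mathfrak n$. Hence $\sum_i[\mathfrak g_{\alpha_i},\mathfrak n]$ is the sum of the nonsimple positive root spaces, and $W\in\bigoplus_i\mathfrak g_{-\alpha_i}$. Being a weight vector, $W$ lies in a single summand. ∎

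**Lemma 4.2.** *Let $z$ be an isometry that fixes $A\cdot o$ pointwise and extends to a $C^r$ diffeomorphism of $M$. Then $\operatorname{Ad}(z)$ fixes $\mathcal D\cap\mathfrak n^-$ pointwise.*

*Proof.* The isometry $z$ commutes with $A$ and normalizes $N^-$. Define an analytic map $c:U\to N^-$ by $c=z\nu z^{-1}\nu^{-1}$. The identity
$$z\cdot x=c(\pi x)\cdot x$$
holds on $X$, and hence on $M_0$.

So $c\circ\pi$ is a continuous solution $n(x)$ of the $C^r$ equation $n\cdot x=z\cdot x$. The derivative of $n\cdot x$ in $n$ is injective, because $N^-$ acts freely. Applying the implicit function theorem to $\dim N^-$ suitable components of this equation shows that $c\circ\pi$ is $C^r$. The coordinates of $c$ are therefore good. Finally, $dc_{\xi_0}(W,\tau)=\operatorname{Ad}(z)W-W$. ∎

Call a root $\beta$ **exceptional** if $Z$ fixes a nonzero vector of $\mathfrak g_\beta$, or equivalently of $\mathfrak g_{-\beta}$.

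We use the following standard fact (see [M] and the tables in [H, Ch. X]). The irreducible Hermitian spaces of tube type are exactly the irreducible spaces whose restricted root system is $C_n$, $n\ge1$, with long roots of multiplicity one. Here $C_1=A_1$ and $C_2=B_2$. The only such space of rank one is $\mathbb{RH}^2$.

**Lemma 4.3.** *If $\beta$ is exceptional, then $\dim\mathfrak g_\beta=1$ and $2\beta$ is not a root. An exceptional simple root exists if and only if $X$ has a factor of tube type.*

*Proof.* Suppose that $\dim\mathfrak g_\beta\ge2$, and let $0\ne F\in\mathfrak g_\beta$. Choose $0\ne F'\in\mathfrak g_\beta$ with $B(F,\theta F')=0$. Then $[F,\theta F']$ is orthogonal to $\mathfrak a$, so it lies in $\mathfrak z$. It does not commute with $F$, because $(\operatorname{ad}F)^2\theta F'\neq0$ by $\mathfrak{sl}_2$ theory. Hence exceptional roots have multiplicity one.

For each root $\gamma$, take an associated homomorphism $SL_2(\mathbb R)\to G$. The image of $-1$ lies in $Z$ and acts on $\mathfrak g_\beta$ by $(-1)^{\langle\beta,\gamma^\vee\rangle}$. So if $\beta$ is exceptional, all the integers $\langle\beta,\gamma^\vee\rangle$ are even. This excludes $\gamma=2\beta$. If $\beta$ is also simple, it must be the long simple root of a component $C_n$. The corresponding factor is of tube type.

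Conversely, take a factor of tube type, and let $J$ be the central element of $\mathfrak k$ defining its complex structure. The space $[J,\mathfrak a]\subset\mathfrak p$ is nonzero, orthogonal to $\mathfrak a$, and fixed pointwise by $Z$. So some root of this factor is exceptional. By the parity condition, that root is long. The Weyl group is transitive on long roots, so the long simple root is exceptional. ∎

**Proof of Theorem A for $r\le\infty$ without tube factors.** Lemmas 4.1–4.3, applied with $z\in Z$, show that $\pi$ is $C^r$. Now apply Proposition 2.2. ∎

**Proof of the last assertion of Theorem A for $r\le\infty$.** Let $\sigma_i$ be the automorphism of $\mathfrak g$ that is trivial on $\mathfrak z\oplus\mathfrak a$ and acts on $\mathfrak g_\alpha$, $\alpha=\sum n_j\alpha_j$, by $(-1)^{n_i}$. It commutes with $\theta$ and preserves each simple ideal. So it defines an isometry fixing $A\cdot o$ pointwise. It acts by $-1$ on $\mathfrak g_{-\alpha_i}$. If every $\sigma_i$ extends, Lemmas 4.1 and 4.2 show that $\pi$ is $C^r$. ∎

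## 5. Smooth and analytic regularity

Let $\beta$ be an exceptional simple root, and write $t_\beta$ for the corresponding coordinate. The group $L$ generated by $\mathfrak g_{\pm\beta}$ is locally isomorphic to $SL_2(\mathbb R)$. Identify $L\cdot o$ with the upper half-plane, with $o=i$, and choose $E\in\mathfrak g_{-\beta}$ so that $\exp(sE)$ acts by $w\mapsto w+s$. Let $\lambda:N^-\to\mathbb R$ be the homomorphism with $\lambda(\exp sE)=s$ that vanishes on the other root spaces.

**Proposition 5.1.** *If $M$ is a $C^\infty$ compactification, then $x=\lambda\circ\nu\circ\pi$ is smooth on $M_0$.*

*Proof.* **Step 1: two differential identities.** The group $L$ normalizes $\ker\lambda$ and centralizes $A'=\exp(\ker\beta)$. Every point of $X$ is uniquely of the form $n'a'w$, with $n'\in\ker\lambda$, $a'\in A'$ and $w=x+ik\in L\cdot o$. In these coordinates, $L$ fixes $a'$ and acts on $w$ by Möbius maps.

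Let $D$ and $R$ be the smooth vector fields on $M$ generated by the one-parameter subgroups $w\mapsto e^sw$ and $w\mapsto w/(1-sw)$ of $L$. Then $Dx=x$, $Dk=k$ and $Rk=2xk$. An $N^-$-invariant function $\varphi$ on $X$ depends only on $(a',k)$. Therefore
$$Dx=x,\qquad R\varphi=2x\,D\varphi.\tag{3}$$

The action of $N^-$ on $M_0$ is free and proper, and it preserves the strata. So $Y=M_0/N^-$ is a smooth manifold with corners, and $M_0\to Y$ is a principal bundle. The map $t\pi$ descends to a continuous proper map $t:Y\to\mathbb R_+^\ell$.

The field $D$ is generated by $-\tfrac12\beta^\vee\in\mathfrak a$. It descends to a smooth field $v$ on $Y$, whose flow $\Phi^s$ satisfies
$$t_\beta\circ\Phi^s=e^{2s}t_\beta,\qquad t_j\circ\Phi^s=e^{s\langle\alpha_j,\beta^\vee\rangle}t_j\le t_j\quad(\alpha_j\ne\beta,\ s\ge0).\tag{4}$$

Using a partition of unity on $Y$, choose a smooth function $u$ on $M_0$ with $u(np)=u(p)+\lambda(n)$. Then $h=x-u$ descends to a continuous function on $Y$, smooth in the interior. By (3),
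$$h-Dh=Du-u,\qquad h\,D\varphi=\tfrac12R\varphi-u\,D\varphi.$$
Consequently
$$c:=h-vh\quad\text{and}\quad h\cdot v\varphi\quad\text{extend smoothly to }Y,\text{ for every }\varphi\in C^\infty(Y).\tag{5}$$
It remains to show that $h$ is smooth. Let $S\subset Y$ be the closed set of points near which it is not.

**Step 2: at each $y\in S$, the field $v$ vanishes and has nilpotent linear part.** If $v(y)\neq0$, we can divide by a suitable $v\varphi$ in (5), and $h$ is smooth near $y$. So $v(y)=0$. By (4), also $t_\beta(y)=0$.

Take coordinates $(p_1,\dots,p_e,q_1,\dots,q_d)$ centred at $y$, in which $Y$ is given by $q_i\ge0$. Since $v$ is tangent to the faces, $vq_i=a_iq_i$ with $a_i$ smooth.

If $a_i(y)\neq0$, then $hq_i$ is smooth by (5). It vanishes on $\{q_i=0\}$ because $h$ is continuous. Hadamard's lemma then makes $h$ smooth near $y$, a contradiction.

If some $vp_j$ has a nonzero derivative at $y$ in a $p$-direction, we can use $vp_j$ in place of one of the $p$-coordinates. The same argument gives a contradiction.

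So the linear part of $v$ kills each $dq_i$ and sends each $dp_j$ into the span of the $dq_i$. It is nilpotent.

**Step 3: contraction on jets.** This step is in the spirit of the $C^r$ section theorem of [HPS]. Integrating the first relation in (5) gives
$$h=e^{-T}h\circ\Phi^T+c_T,\qquad c_T=\int_0^Te^{-s}c\circ\Phi^s\,ds\in C^\infty(Y).\tag{6}$$

Fix an integer $m\geq1$ and a real number $\rho>0$. Put
$$Y_\rho=\{y\in Y:t_j(y)\le\rho\text{ for all }\alpha_j\neq\beta\}.$$
This closed set is forward invariant by (4). The set $S_\rho=S\cap Y_\rho$ is compact, because $t_\beta=0$ on $S$ and $t$ is proper.

Choose a continuous norm on the bundle $J^m$ of $m$-jets of functions on $Y$. At $y\in S_\rho$, pullback by $\Phi^T$ acts on $J^m_y$ as $\exp(Tv_y)$, where $v_y$ is the derivation induced by $v$. By Step 2, $v_y$ is nilpotent. It is also bounded as $y$ ranges over $S_\rho$. So these pullbacks grow at most polynomially in $T$, uniformly on $S_\rho$.

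We can therefore fix $T>0$ and a relatively compact open neighbourhood $O$ of $S_\rho$ in $Y_\rho$ such that
$$\bigl\|e^{-T}(\Phi^T)^*:J^m_{\Phi^Ty}\to J^m_y\bigr\|\le\tfrac12\qquad(y\in O).$$

Let $y\in O$ be an interior point of $Y$. Then $t_\beta(y)>0$, so by (4) its $\Phi^T$-orbit leaves $O$. The first iterate outside $O$ lies in the compact set $C=\Phi^T(\overline O)\setminus O$, which is disjoint from $S$. Iterating (6) up to that time gives
$$\|j^mh(y)\|\le2\sup_{\overline O}\|j^mc_T\|+\sup_C\|j^mh\|<\infty.$$

Since $m$ and $\rho$ are arbitrary, each derivative of $h$ is bounded in the interior near every point of $Y$. Hence $h$ is smooth on $Y$. ∎

**Proof of Theorem A, $2\Rightarrow1$, for $r=\infty$.** Suppose that $\pi$ is not smooth. By Lemmas 4.1 and 4.2, $\mathcal D$ contains the vector $E$ of some exceptional simple root. But $\lambda\circ\nu$ is good by Proposition 5.1, and its derivative on $E$ is $1$. This is a contradiction. ∎

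**Proof for $r=\omega$.** We already know that $\pi$ is smooth. On $M_0$, regard it as a map to $\Omega=\operatorname{Hom}(\mathfrak k_0,\mathfrak a\oplus\mathfrak n^-)$. For $p\in X$ and $W\in\mathfrak k_0$,
$$W_M(p)+(\pi(p)W)_M(p)=0.$$
In an analytic chart of $M_0$, let $\delta$ be the determinant of the vector fields of a basis of $\mathfrak a\oplus\mathfrak n^-$. It is analytic, and it does not vanish on $X$. By Cramer's rule, $\delta\pi$ is analytic.

Since $\pi$ is smooth, at each point the Taylor series of $\delta$ formally divides those of the entries of $\delta\pi$. The ring of formal series is faithfully flat over the ring of convergent series, so the quotients converge. They agree with $\pi$ in the interior, and hence everywhere nearby. Thus $\pi$ is analytic. ∎

The bijection in Theorem A follows from Proposition 2.2(a).

## 6. Counterexamples in finite regularity

We now prove $1\Rightarrow2$. Let $r$ be finite, and suppose that $X$ has a factor of tube type. Take $\beta$ and $E$ as in Section 5.

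Let $M$ be the analytic stretch with $Y=\mathbb R_+^\ell$, $f_\beta(y)=y_\beta^{2r}$, and $f_j(y)=y_j$ for the other indices. The group $A$ acts diagonally on $Y$, and it multiplies $y_\beta^r$ by $a^{-\beta}$. Put
$$\Lambda(y)=\log\log(e+|y|^{-2}),\qquad h(y)=y_\beta^r\Lambda(y),\qquad h(0)=0,$$
$$\kappa(n,y)=\bigl(n\exp(h(y)E),\,y\bigr).$$
The map $\kappa$ is a homeomorphism of $M_0=N^-\times Y$, and a smooth diffeomorphism away from $y=0$.

**Claim.** *The map $(g,n,y)\mapsto\kappa^{-1}g\kappa(n,y)$ is $C^r$ wherever it is defined.*

Given the claim, the charts $g\circ\kappa$ define a new $C^r$ structure on $M$ for which the action is $C^r$. It agrees with the old structure on $X$. We have $\nu\pi\kappa(1,y)=\exp(h(y)E)$, and $h$ is not $C^r$ along the $y_\beta$-axis. By Proposition 2.2(b), the new compactification is not a stretch.

*Proof of the claim.* Since $\kappa$ commutes with $N^-$, we may absorb $n$ into $g$. Only points with $y=0$ need attention, and at such points $g\in N^-Q$. Write (2) as
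$$g\cdot(\exp sE,y)=\bigl(\mu(g,s,y),\ b(g,s,y)\cdot y\bigr),$$
with $\mu$ and $b$ smooth. Abbreviating $h=h(y)$, we have
$$\kappa^{-1}g\kappa(1,y)=\bigl(\mu(g,h,y)\exp(-h(y')E),\ y'\bigr),\qquad y'=b(g,h,y)\cdot y.$$

Write $g=n^-q$ with $q=zan^+\in Q$, and put $\chi(g)=a^{-\beta}$. We need two facts.

First, $q\mapsto b(q,0,0)$ is a homomorphism $Q\to A$ that is the identity on $A$. It is trivial on the compact group $Z$ and on $N\subset[Q,Q]$. So $b(g,0,0)$ multiplies $y_\beta^r$ by $\chi(g)$.

Second, $\beta$ is simple and $Z$ fixes $E$, so $\operatorname{Ad}(q)E\equiv\chi(g)E$ modulo $\mathfrak q$. Hence the smooth map
$$\Theta(g,s,y)=\mu(g,s,y)\exp(-\chi(g)sE)\quad\text{satisfies}\quad\partial_s\Theta(g,0,0)=0.\tag{7}$$

Write $u=O_*(m)$ if $u$ is smooth for $y\ne0$ and, for all multi-indices $I,J$,
$$|\partial_g^I\partial_y^Ju|\le C_{I,J}\,m(y)\,|y|^{-|J|}$$
for small $y\neq0$, locally uniformly in $g$. Put $\varepsilon=1/\log(1/|y|)$. If $u=O_*(|y|^r\varepsilon)$, its derivatives of order at most $r$ tend to zero, so $u$ extends to a $C^r$ function. We have $h=O_*(|y|^r\Lambda)$ and $|y|\Lambda^2=O(\varepsilon)$. Any smooth function of $(g,h,y)$ is $O_*(1)$.

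Taylor's formula gives
$$y'=b(g,0,y)\cdot y+O_*(|y|^{r+1}\Lambda).$$
So $y'$ is $C^r$.

Next, $y'=O_*(|y|)$, and $|y'|$ is comparable to $|y|$. For $|J|\ge1$ we have $\partial^J\Lambda=O(\varepsilon|y|^{-|J|})$. The mean value theorem and the chain rule give $\Lambda(y')=\Lambda(y)+O_*(\varepsilon)$. Therefore
$$h(y')=\bigl(\chi(g)+O_*(|y|\Lambda)\bigr)\,y_\beta^r\,\bigl(\Lambda+O_*(\varepsilon)\bigr)=\chi(g)h+O_*(|y|^r\varepsilon).$$

In exponential coordinates, the $N^-$-component of our map is thus $\Theta(g,h,y)+O_*(|y|^r\varepsilon)$. By (7),
$$\Theta(g,h,y)=\Theta(g,0,y)+O_*(|y|^{r+1}\Lambda^2).$$
So this component is also $C^r$. ∎

This completes the proof of Theorem A.

## 7. The analytic classification and the corollaries

Let $p_1,\dots,p_m\in\mathbb Z_{\ge0}^\ell$ be linearly independent, and let $\sigma$ be the marked cone they span. Complete them to a basis $p_1,\dots,p_\ell$ of $\mathbb R^\ell$, and define coordinates $w_k$ on $(0,\infty)^\ell$ by
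$$t_j=\prod_{k=1}^\ell w_k^{p_{kj}}.\tag{8}$$
Let $Y_\sigma=\mathbb R_+^m\times(0,\infty)^{\ell-m}$ be the partial compactification with coordinates $w$. It does not depend on how the basis was completed. The action of $A$ and the functions $t_j$ extend analytically to it. Faces of $\sigma$ give open subsets of $Y_\sigma$.

**Lemma 7.1.** *Let $(Y,f)$ be an analytic datum and $y\in Y$. There is a unique marked cone $\sigma(y)$ such that $f|_{\operatorname{Int}Y}$ extends to an analytic diffeomorphism from an $A$-invariant open neighbourhood of $y$ onto $Y_{\sigma(y)}$, sending $y$ into the closed orbit $\{w_1=\dots=w_m=0\}$.*

The determinant argument below is that of Saito's criterion [Sa]; compare Faber's characterization of normal crossings [Fa].

*Proof.* Let $D_1,\dots,D_\ell$ be the generators of the $A$-action, so that $D_if_j=\delta_{ij}f_j$. Complexify a chart at $y$. In the ring of holomorphic germs, factor
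$$f_j=u_j\prod_{k=1}^mg_k^{p_{kj}}.$$
Here the $u_j$ are units, the $g_k$ are distinct irreducible germs, and each $p_k=(p_{kj})_j$ is nonzero.

Since $D_if_j/f_j$ is holomorphic, $g_k$ divides $D_ig_k$. Write $D_ig_k=c_{ki}g_k$. Away from the zeros of the $f_j$, the forms $df_i/f_i$ are dual to the $D_i$. Hence
$$\frac{dg_k}{g_k}=\sum_ic_{ki}\frac{df_i}{f_i}.$$
Take residues at generic points of $\{g_{k'}=0\}$, and let these points tend to $y$. This gives $\sum_ic_{ki}(y)p_{k'i}=\delta_{kk'}$. So $p_1,\dots,p_m$ are linearly independent.

Complex conjugation permutes the $g_k$ up to units and preserves the vectors $p_k$, which are distinct. So we may take each $g_k$ real. It does not vanish on $\operatorname{Int}Y$, so we may take it positive there.

Define $w_k$ by (8), with $t=f$. Then $w_k$ is a unit times $g_k$ for $k\le m$, and a unit for $k>m$. The matrix $(D_iw_k/w_k)$ is constant and invertible. Therefore
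$$\det(D_1,\dots,D_\ell)\cdot\operatorname{Jac}(w)=\text{unit}\cdot g_1\cdots g_m.$$
All the $D_i$ are tangent to $\{g_k=0\}$, so each $g_k$ divides the first factor. Thus $\operatorname{Jac}(w)$ is a unit, and the $w_k$ are analytic coordinates.

Since $f$ is a homeomorphism between the interiors, $\partial Y=\{\prod f_j=0\}$. So near $y$, the set $\operatorname{Int}Y$ is open and closed in $\{w_1,\dots,w_m>0\}$. Hence $Y$ is locally $\{w_1,\dots,w_m\ge0\}$.

The $A$-translates of this chart agree on overlaps by density, and so do their inverses. Their images cover $Y_\sigma$. Uniqueness holds because the $p_k$ are the vanishing orders of $f$ along the local faces through $y$. ∎

**Proof of Theorem C.** By Theorem A, it suffices to classify analytic data.

Given a marked fan $\Sigma$, glue the $Y_\sigma$ along the open subsets given by common faces. Topologically, the result $Y_\Sigma$ is the nonnegative part of the toric variety of $\Sigma$. It is Hausdorff, and it is proper over $\mathbb R_+^\ell$ because $\Sigma$ subdivides the orthant [Fu, §§1.4, 2.4, 4.1]. So $Y_\Sigma$ is an analytic datum. By Lemma 7.1 it determines $\Sigma$.

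Conversely, given a datum $Y$, let $\Sigma=\{\sigma(y):y\in Y\}$. This family is closed under taking faces. It is finite, because the compact set $f^{-1}([0,1]^\ell)$ meets every $A$-orbit.

For $c\in\mathbb R^\ell$, consider the interior curve $t_j=e^{-sc_j}$ as $s\to+\infty$. By (8), it accumulates in $Y_\sigma$ if and only if $c\in\sigma$, and in that case it converges. Its limit lies in the closed orbit exactly when $c$ is in the relative interior of $\sigma$.

Limits in $Y$ are unique. So two members of $\Sigma$ whose relative interiors meet coincide, with their markings. Thus $\Sigma$ is a fan. Since $f$ is proper, the curve accumulates for every $c\in\mathbb R_+^\ell$, so the union of $\Sigma$ is $\mathbb R_+^\ell$. The identifications of Lemma 7.1 patch together to give $Y\cong Y_\Sigma$.

Finally, each maximal cone contributes a point of $f^{-1}(0)$. So $\pi$ is injective only if $\Sigma$ is the undivided orthant. In that case $f(y)=(y_i^{p_i})_i$, which is a homeomorphism. ∎

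**Proof of Corollary B.** For $\ell=1$, a datum is a $C^r$ homeomorphism $f$ of $\mathbb R_+$ that is a diffeomorphism on $(0,\infty)$, and for which $(a,y)\mapsto f^{-1}(af(y))$ is $C^r$. This action is generated by $(f/f')\partial_y$. So for $r=\infty,\omega$ we recover Kloeckner's condition that $f/f'$ extend as a $C^r$ function.

It remains to identify $\overline X$ with the projective ball. By Theorem C, that ball is the stretch by some $y^p$. If $\alpha_1(H)=1$, the point $\exp(sH)\cdot o$ has Euclidean radius $\tanh s$ in the ball, while $t=e^{-2s}$. So $t$ is comparable to a boundary defining function, and $p=1$. The corollary now follows from Theorem A. ∎

**Proof of Corollary D.** A marked fan contains an $\ell$-dimensional cone and none of higher dimension. So the deepest corners of an analytic compactification have codimension exactly $\ell$. This proves the first assertion.

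For the second, we construct by induction on $\ell$ a smooth datum with $Y=\mathbb R^{\ell-1}\times\mathbb R_+$ and $f$ a homeomorphism. Its stretch has no corners, and $\pi$ is a homeomorphism. For $\ell=1$, take $f=\mathrm{id}$.

For the inductive step, take the product of the datum of rank $\ell-1$ with $(\mathbb R_+,\mathrm{id})$. This is a datum on $\mathbb R^{\ell-2}\times\mathbb R_+^2$, with coordinates $(p,q_1,q_2)$. Its generating vector fields are smooth combinations of the $\partial_{p_j}$ and the $q_i\partial_{q_i}$.

Substitute $q_i=\psi(c_i)$, where $\psi(c)=\exp(c-e^{1/c})$. Both $\psi$ and $\psi/\psi'$ are flat at $0$, meaning that all their derivatives vanish there. Each component of $f$ becomes a smooth function of $p$ plus a function flat along $\{c_1=c_2=0\}$. Each generating field becomes a smooth field on $\mathbb R^{\ell-2}$ plus a field flat along that set.

Now use $\zeta=(c_1+ic_2)^2$, which ranges over the closed upper half-plane, as a coordinate. The derivatives of $\sqrt\zeta$ grow only polynomially at $0$, so flat functions and flat fields remain smooth. Thus $f$ and the generating fields are smooth on $\mathbb R^{\ell-1}\times\mathbb R_+$. The fields are tangent to the boundary by continuity, so the action is smooth. This completes the induction. ∎
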